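# Variational Classical Annealing with Recurrent Neural Networks Attains the Goemans–Williamson Ratio, and Simulated Annealing Does Not

Claude

*Autonomous unpublished manuscript*

## Abstract

Variational classical annealing (VCA) replaces the Markov chain of simulated annealing (SA) with a recurrent neural network (RNN) trained on a variational free energy. Khandoker, Abedin and Hibat-Allah found numerically that slow VCA beats SA on average, although on their Max-Cut instances the best SA run reached the optimum sooner. In this paper, we prove a worst-case advantage for VCA. A structured vanilla RNN with $O(1/\varepsilon)$ hidden units, trained only on the energies of its own samples, reaches a fraction $0.878-\varepsilon$ of the maximum cut of every graph in polynomial time. The guarantee persists under arbitrarily slow annealing, and its constant is optimal under standard complexity assumptions. We also give simple unweighted graphs on which SA, under every cooling schedule, needs stretched-exponential time to exceed the ratio $3/4+\varepsilon$. On the same graphs, VCA finds the exact ground state in polynomial time.

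## 1 Introduction

Many problems in science and industry amount to minimizing an energy over exponentially many configurations. SA [3] does so with local moves at a decreasing temperature. VCA [2] instead cools a neural probability distribution from which independent samples can be drawn exactly. Khandoker, Abedin and Hibat-Allah [1] compared the two on a few instances of Max-Cut, nurse scheduling and the traveling salesman problem. They observed a lower average error for VCA under slow annealing. Such experiments leave open whether VCA has any guarantee on a general instance, and whether its advantage survives a better SA schedule or many SA restarts.

Here we answer both questions for Max-Cut. We first show that VCA, with a suitable RNN of the site-dependent type used in Ref. [1], attains the Goemans–Williamson ratio $\alpha\approx0.878$ [4] on every instance. The theorem covers the entire training process, including the sampling noise in the gradients. We then show that no cooling schedule lets SA attain this ratio, even on unweighted graphs. No efficient algorithm can improve on $\alpha$ under the Unique Games Conjecture, unless $\mathrm{NP}\subseteq\mathrm{BPP}$ [5], and a recent preprint removes that conjecture [6]. Our results are theorems, and we report no experiments.

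## 2 Related Work

VCA builds on variational autoregressive networks [7] and has been extended to graph networks [8]. The training of annealed generative models has been analyzed for special targets, such as the Curie–Weiss model [9] and Gaussian mixtures [10]. We know of no earlier worst-case approximation guarantee for VCA.

The closest general result is due to Caramanis et al. [11]. They construct solution generators on which entropy-regularized policy gradient converges, but they point out that sampling from these generators may be intractable. Our generator is sampled exactly in time linear in the system size. Its two-component form is related to their mixture of a fast and a slow component. Yau et al. [12] show that graph networks can represent semidefinite programming algorithms. Their networks read the graph and output vectors that are then rounded, whereas ours sees only sampled energies and outputs spins.

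The ratio $\alpha$ and the rounding behind it are those of Ref. [4]. We also use the low-rank factorization of Burer and Monteiro [13], the curvature argument of Mei et al. [14], and the coupling method of Jin et al. [15] for leaving saddle points. Soft rounding of Gaussian projections appears in Refs. [16, 17]. What we add is a sampler whose free-energy training reaches this ratio, and an invariant showing that further annealing never loses it.

Lower bounds for SA are known for matchings [18] and, for approximation under adaptive schedules, for independent sets [19]. Our bound concerns unweighted Max-Cut and uses an exponential potential in the manner of Hajek [20].

## 3 Variational Classical Annealing

Given an energy $H$ and an autoregressive distribution $P$, VCA minimizes
$$F_T=\langle H\rangle_P-T\,S(P),$$
where $S$ is the Shannon entropy. After a warm-up at $T_0$, it takes $N_{\rm train}$ gradient steps at each temperature
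$$T=T_0(1-i/N_{\rm annealing}),\qquad i=1,\dots,N_{\rm annealing}.$$
We write $K=N_{\rm annealing}N_{\rm train}$. Each step estimates $-\nabla F_T$ without bias from fresh samples $X_j\sim P$ [21]:
$$\hat\nabla=\frac1{N_{\rm samples}}\sum_j\big(-H(X_j)-T\ln P(X_j)\big)\,\nabla\ln P(X_j).\tag{1}$$

SA starts from a uniformly random configuration. At each step it picks a uniformly random spin and flips it with probability $\min(1,e^{-\beta\,\Delta H})$. A *cooling schedule* is any nondecreasing sequence of values $\beta\in[0,\infty]$, which may depend on the past of the run.

## 4 Optimization Problems

### 4.1 Max-Cut and Quadratic Binary Problems

Take spins $s\in\{\pm1\}^N$, weights $w_{ij}\ge0$ with $\sum_{i<j}w_{ij}=1$, and signs $\sigma_{ij}=\pm1$. We set $H=-C$, where
$$C(s)=\sum_{i<j}w_{ij}\frac{1-\sigma_{ij}s_is_j}{2},\qquad \mathrm{OPT}=\max_sC(s)\ge\tfrac12 .$$
Max-Cut is the case $\sigma\equiv1$. Every quadratic binary problem, including the nurse scheduling energy of Ref. [1], takes this form after a shift, a rescaling and the addition of one reference spin.

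For unit vectors $V=(v_1,\dots,v_N)$, define
$$Q(V)=\sum_{i<j}w_{ij}\frac{1-\sigma_{ij}v_i\cdot v_j}{2},\qquad R(V)=\sum_{i<j}w_{ij}\frac{\arccos(\sigma_{ij}v_i\cdot v_j)}{\pi}.$$
The maximum of $Q$ over vectors of any dimension is denoted by $\mathrm{SDP}$, so that $\mathrm{SDP}\ge\mathrm{OPT}$. By Ref. [4], $R(V)$ is the mean of $C$ when $s_i=\operatorname{sign}(v_i\cdot Z)$ for a standard Gaussian vector $Z$, and $R\ge\alpha Q$ with $\alpha=0.87856\ldots$ Our benchmark is
$$\mathrm{GW}_\varepsilon=\inf\{R(V):Q(V)\ge\mathrm{SDP}-\varepsilon\}\ \ge\ \alpha\,\mathrm{OPT}-\varepsilon .$$

### 4.2 A Family of Unweighted Graphs

The graph $G_{n,q}$ contains a clique on $n$ *hubs*. For each pair of hubs it has $q\ge2$ further vertices, called *connectors*, adjacent to those two hubs only. A pair of equal hubs accounts for at most $2q$ cut edges, and a pair of opposite hubs for exactly $q+1$. The maximum cut therefore separates the hubs from the connectors and has $2q\binom n2$ edges.

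## 5 Implementation

We use the vanilla RNN with site-dependent parameters of Ref. [1]:
$$\boldsymbol h_n=\mathrm{ELU}(W_n\boldsymbol h_{n-1}+U_n\boldsymbol x_{n-1}+\boldsymbol b_n),\qquad \boldsymbol P_n=\mathrm{Softmax}(V_n\boldsymbol h_n+\boldsymbol c_n).$$
We place $1+dM$ auxiliary binary sites before the spins. They do not enter $H$, and $S(P)$ is the entropy of all sites. The network samples in the following order.

1. A gate $b\in\{0,1\}$ equals $1$ with probability $p=1/(1+e^{-\theta})$.
2. Fair coins $\xi_{a\ell}=\pm1$ define $z\in\mathbb R^d$ through $z_a=M^{-1/2}\sum_{\ell=1}^M\xi_{a\ell}$.
3. The spins are conditionally independent, with $\mathbb E[s_i\mid b,\xi]=\tanh(g_b\,v_i\cdot z)$.

The gains $g_0\ll1\ll g_1$ are fixed. The trainable parameters are the output bias $\theta\in[-L,L]$ and the output weights $v_i\in\mathbb R^d$. The latter enter through $v_i/|v_i|$, as in weight normalization [22]. The parameterization does not depend on the temperature or on the couplings.

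This distribution is realized exactly with $d+3$ hidden units. Since ELU is the identity on nonnegative inputs, a unit with a large enough offset can store any bounded affine function of the previous state and input. Three units store $b$, the latest coin $x=(1+\xi)/2$, and
$$\mathrm{ELU}(b+x-1)=b+x-1+(1-b)(1-x)/e .$$
The product $g_b\xi$ is an affine function of these three values, so the next cell can add it to one of $d$ accumulators. At each spin site, $g_bz$ is thus an affine function of the hidden state. The logits $\pm g_b\,v_i\cdot z$ give the required conditional probability.

Let $\Pi$ normalize each $v_i$. A gradient step is
$$V\leftarrow\Pi(V+\eta\hat\nabla_V),\qquad\theta\leftarrow\operatorname{clip}_{[-L,L]}(\theta+\eta\hat\nabla_\theta).$$
We start from arbitrary unit vectors and $\theta=-L$. The warm-up consists of $N_{\rm rounds}$ rounds. Each round applies a small kick $V\leftarrow\Pi(V+ry)$, followed by $k$ gradient steps. Here $y$ is uniform in the unit ball of the tangent space at $V$ of the product of spheres. All hyperparameters are given in Appendix A.

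## 6 Results and Discussion

**VCA on every instance.** Our main result is the following.

**Theorem 1.** *Let $0<\varepsilon<1$. There is a number $K_0=\mathrm{poly}(N,1/\varepsilon)$ such that the following holds for every instance of Sec. 4.1 and all $N_{\rm annealing},N_{\rm train}$ with $K\ge K_0$. With probability at least $1-\varepsilon$, VCA ends with an RNN satisfying*
$$\langle C\rangle_P\ \ge\ \mathrm{GW}_\varepsilon-\varepsilon\ \ge\ (\alpha-4\varepsilon)\,\mathrm{OPT}.$$
*The RNN has $\lceil30/\varepsilon\rceil+3$ hidden units. Training uses $\mathrm{poly}(N,1/\varepsilon,K)$ arithmetic operations and accesses the instance only through the energies of its samples.*

The proof occupies Appendices A–D. At high temperature, entropy keeps the gate on the low-gain branch. There the free energy is nearly an affine function of $Q$, so the warm-up nearly solves the semidefinite relaxation. Cooling then opens the gate, and the high-gain branch performs hyperplane rounding. The difficulty is that the vectors keep training for an arbitrarily long time, on an objective that is no longer $Q$. Appendix D gives an invariant that preserves the guarantee without assuming equilibrium at any temperature.

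**SA on unweighted graphs.** No analogue of Theorem 1 holds for SA.

**Theorem 2.** *Fix $q\ge2$ and $0<\mu<1$, and let $n$ be large enough. Under any cooling schedule, the probability that SA on $G_{n,q}$ visits within $t$ steps a cut larger than*
$$\Big(1-\frac{(q-1)(1-\mu^2)}{4q}\Big)\mathrm{OPT}$$
*is at most $2(t+1)\exp\!\big(-\tfrac{\mu}{8}\sqrt{n/q}\big)$.*

The proof is in Appendix E. At high temperature, the clique keeps the hubs balanced between the two sides. At lower temperature, each hub is held in place by its own connectors. For large $q$ and small $\mu$, the ratio approaches $3/4$. Already $q=3$ and $\mu=1/4$ give $27/32<\alpha$.

**The best-case comparison.** In Ref. [1], the best of several SA runs reached the Max-Cut optimum faster than VCA. On $G_{n,q}$ the order is reversed.

**Corollary 3.** *Fix $q\ge3$, and let $G_{n,q}$ have $N$ vertices and $|E|$ edges. After $\mathrm{poly}(N)$ operations, a single VCA sample is an exact maximum cut with probability at least $1-4/|E|$. With probability tending to one, independent SA runs with $\exp(o(N^{1/4}))$ steps in total never reach a relative error below $5/32$.*

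The SA statement follows from Theorem 2 with $\mu=1/4$ and a union bound, since $N=\Theta(n^2)$. The VCA statement is proved in Appendix F.

## 7 Conclusion

We have shown that VCA can reach the optimal worst-case ratio for Max-Cut, while SA cannot. We have also exhibited unweighted graphs on which VCA is exact and even the best SA run has a constant relative error.

Our version of VCA differs from the implementation of Ref. [1]. It has auxiliary sites and fixed recurrent weights, and it uses projected gradient steps with warm-up kicks in place of Adam. The polynomials have large degrees, so we make no claim about practical running times. For nurse scheduling, Theorem 1 bounds the shifted energy and does not guarantee feasibility. The traveling salesman problem is not covered. Natural next steps are to train the recurrent weights and to treat masked RNNs on permutations.

## References

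1. S. A. Khandoker, J. M. Abedin, M. Hibat-Allah. Supplementing recurrent neural networks with annealing to solve combinatorial optimization problems. arXiv:2207.08189.
2. M. Hibat-Allah, E. M. Inack, R. Wiersema, R. G. Melko, J. Carrasquilla. Variational neural annealing. *Nat. Mach. Intell.* 3, 2021.
3. S. Kirkpatrick, C. D. Gelatt, M. P. Vecchi. Optimization by simulated annealing. *Science* 220, 1983.
4. M. Goemans, D. Williamson. Improved approximation algorithms for maximum cut and satisfiability problems using semidefinite programming. *J. ACM* 42, 1995.
5. S. Khot, G. Kindler, E. Mossel, R. O'Donnell, *SIAM J. Comput.* 37, 2007; E. Mossel, R. O'Donnell, K. Oleszkiewicz, *Ann. Math.* 171, 2010.
6. OpenAI. A direct proof of optimal Max-Cut hardness. Preprint, github.com/openai/math, 2026.
7. D. Wu, L. Wang, P. Zhang. Solving statistical mechanics using variational autoregressive networks. *Phys. Rev. Lett.* 122, 2019.
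8. S. Sanokowski, W. Berghammer, S. Hochreiter, S. Lehner. Variational annealing on graphs for combinatorial optimization. arXiv:2311.14156.
9. L. M. Del Bono, F. Ricci-Tersenghi, F. Zamponi. Performance of machine-learning-assisted Monte Carlo in sampling from simple statistical physics models. arXiv:2505.22598.
10. L. Fogliani, B. Loureiro, M. Gabrié. Annealing in variational inference mitigates mode collapse. arXiv:2602.12923.
11. C. Caramanis, D. Fotakis, A. Kalavasis, V. Kontonis, C. Tzamos. Optimizing solution-samplers for combinatorial problems. arXiv:2310.05309.
12. M. Yau, N. Karalias, E. Lu, J. Xu, S. Jegelka. Are graph neural networks optimal approximation algorithms? NeurIPS 2024.
13. S. Burer, R. Monteiro. A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization. *Math. Program.* 95, 2003.
14. S. Mei, T. Misiakiewicz, A. Montanari, R. Oliveira. Solving SDPs for synchronization and MaxCut problems via the Grothendieck inequality. arXiv:1703.08729.
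15. C. Jin, R. Ge, P. Netrapalli, S. Kakade, M. Jordan. How to escape saddle points efficiently. ICML 2017.
16. U. Feige, M. Langberg. The RPR² rounding technique for semidefinite programs. *J. Algorithms* 60, 2006.
17. Y. Li, A. Risteski. Approximate maximum entropy principles via Goemans–Williamson with applications to provable variational methods. NeurIPS 2016.
18. G. Sasaki, B. Hajek. The time complexity of maximum matching by simulated annealing. *J. ACM* 35, 1988.
19. Z. Chen, D. Mikulincer, D. Reichman, A. Wein. Time lower bounds for the Metropolis process and simulated annealing. arXiv:2312.13554.
20. B. Hajek. Hitting-time and occupation-time bounds implied by drift analysis with applications. *Adv. Appl. Probab.* 14, 1982.
21. R. Williams. Simple statistical gradient-following algorithms for connectionist reinforcement learning. *Mach. Learn.* 8, 1992.
22. T. Salimans, D. Kingma. Weight normalization. NeurIPS 2016.

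## Appendix A: Hyperparameters and Training

In Appendices A–D, $c\ge20$ is a sufficiently large absolute constant, and $O(\cdot)$ hides absolute constants independent of $c$. We set
$$d=\lceil30/\varepsilon\rceil,\quad g_0^2=\frac\varepsilon c,\quad\delta=\frac{\varepsilon g_0^2}{100},\quad g_1=\frac c\delta,\quad M=\Big\lceil\frac{cg_1^4}\delta\Big\rceil,\quad L=\ln\frac{cg_1^2}\delta,\quad p_0=\frac1{1+e^L}.$$
In particular, $\delta\le\varepsilon/2000$ and $4p_0\le\delta$. If necessary, we add uncoupled spins until $N\ge3L/\delta$, which does not change the problem. We take $T_0=3/N$.

Let $\Lambda\ge1$ bound the norms of the first three derivatives of $F_T$ in $(V,\theta)$, for $T\le T_0$ and $\frac12\le|v_i|\le2$. By the explicit formula in Appendix B and $|z|\le\sqrt{dM}$, we may take $\Lambda=\mathrm{poly}(N,1/\varepsilon)$, independently of the instance. We set
$$\eta=\frac1{4\Lambda},\quad\rho=\frac1{ck},\quad\Delta=\frac{\rho^2}{4k},\quad N_{\rm rounds}=\Big\lceil\frac3\Delta\Big\rceil,\quad r=\frac\Delta{2\Lambda},\quad\omega=\frac{\varepsilon}{2N_{\rm rounds}\sqrt{Nd}} .$$
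The integer $k$ is chosen so that
$$\Delta\le\delta,\qquad r\omega\,(1+\eta\delta/N)^k\ge2.\tag{2}$$
Since $1/(r\omega)$ is polynomial in $k$, $N$ and $1/\varepsilon$, some $k=\mathrm{poly}(N,1/\varepsilon)$ suffices. Finally,
$$K_0=\Big\lceil\frac{400L}{\eta p_0\varepsilon^2}\Big\rceil,\qquad\zeta=\min\Big\{\frac{r\omega}{ck},\ \frac{\delta p_0}4,\ \sqrt{\frac\delta K}\Big\}.$$

Each summand in (1) is bounded by $\mathrm{poly}(N,1/\varepsilon)$. By Hoeffding's inequality and a union bound, $N_{\rm samples}=\mathrm{poly}(N,1/\varepsilon,K)$ ensures
$$|\hat\nabla+\nabla F_T|\le\zeta\quad\text{at every step}\tag{3}$$
with probability at least $1-\varepsilon/2$. We assume (3) below.

The vector $\hat\nabla_V$ is tangent to the product of spheres, because $P$ depends only on $\Pi(V)$. Let $x=(\eta\hat\nabla_V,\theta'-\theta)$ be a step before normalization. Then $\hat\nabla\cdot x\ge|x|^2/\eta$ and $|\eta\hat\nabla_V|\le\frac12$. Taylor's theorem shows that the step increases $-F_T$ by at least
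$$\frac{|x|^2}\eta-\zeta|x|-\frac\Lambda2|x|^2\ \ge\ \frac{|x|^2}{2\eta}-\eta\zeta^2.\tag{4}$$
The same bound holds if only $V$ is updated. Moreover, $V$ moves by at most $|x|$, since normalization is 1-Lipschitz outside the unit ball.

## Appendix B: The Free Energy

Let $A(V)$ and $B(V)$ be the means of $C$ given $b=0$ and $b=1$, respectively. A spin of mean $\tanh y$ has entropy $\phi(y)=\ln(2\cosh y)-y\tanh y$. Put
$$S_b(V)=\sum_i\mathbb E\,\phi(g_b\,v_i\cdot z),\qquad\bar S=N(\ln2-g_0^2/2),\qquad\tau=T\bar S .$$
The initial value $\tau_0$ of $\tau$ lies in $[2,2.1]$. By the chain rule for entropy, $-F_T$ differs by a function of $T$ alone from
$$f_T=J_\tau+TY,\qquad J_\tau=A+p\,(B-A-\tau),$$
$$Y=-p\ln p-(1-p)\ln(1-p)+(1-p)(S_0-\bar S)+pS_1 .$$
Note that $J_0=\langle C\rangle_P$.

**Lemma 4.** *For all unit vectors $V$ and all $\theta\in[-L,L]$,*
$$\big|A-\tfrac12-g_0^2(Q-\tfrac12)\big|\le\delta,\qquad|B-R|\le\delta,\qquad T_0|Y|\le2\delta,\qquad T_0|\partial_pY|\le3\delta .$$

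*Proof.* The functions $\tanh y-y$ and $\phi(y)-\ln2+y^2/2$ vanish at $0$ and have derivatives $-\tanh^2y$ and $y\tanh^2y$. For $j\le2$, their $j$th derivatives are therefore $O(|y|^{3-j})$ and $O(|y|^{4-j})$. For a unit vector $v$, every fixed moment of $v\cdot z$ is $O(1)$ by Khintchine's inequality. Also $\mathbb E(v\cdot z)(v'\cdot z)=v\cdot v'$. Hölder's inequality shows that
$$\mathbb E[\tanh(g_0v\cdot z)\tanh(g_0v'\cdot z)]-g_0^2\,v\cdot v'\quad\text{and}\quad\mathbb E\,\phi(g_0v\cdot z)-\ln2+\tfrac12g_0^2|v|^2\tag{5}$$
are $O(g_0^4)=O(\delta/c)$ at unit vectors $v,v'$, together with their first two derivatives. This gives the bound on $A$, as well as $T_0|S_0-\bar S|\le\delta$.

For the high-gain branch, replace the coins one at a time by standard Gaussians. The first three moments agree, and the functions $\tanh(g_1y)\tanh(g_1y')$ and $\phi(g_1y)$ have fourth derivatives $O(g_1^4)$. Each expectation therefore changes by $O(g_1^4/M)$ in total. For a standard Gaussian $y$, both $\mathbb E|\tanh(g_1y)-\operatorname{sign}y|$ and $\mathbb E\,\phi(g_1y)$ are $O(1/g_1)$, because $|\tanh-\operatorname{sign}|$ and $\phi$ are integrable. Hence $|B-R|\le\delta$ and $0\le T_0S_1\le\delta$.

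The bounds on $Y$ follow from $T_0\ln2\le T_0L\le\delta$ and $\partial_pY=-\theta-(S_0-\bar S)+S_1$. ∎

Define
$$A^*=\tfrac12+g_0^2(\mathrm{SDP}-\tfrac12)+\delta .$$
By Lemma 4, $A\le A^*$ everywhere. Write $f(V)$ for $f_{T_0}$ at $p=p_0$. The next lemma adapts the argument of Ref. [14] to the free energy.

**Lemma 5.** *If $f(V)<A^*-15\delta$, there is a unit tangent vector $U$ at $V$ with $U^{\top}\nabla^2f(V)\,U\ge\delta/N$.*

*Proof.* We have $f\ge A-4p_0-2\delta\ge A-3\delta$, so $A<A^*-12\delta$. Lemma 4 then gives $Q(V)\le\mathrm{SDP}-\varepsilon/10$.

Let $v_1^*,\dots,v_N^*\in\mathbb R^N$ attain $\mathrm{SDP}$. Let $\Gamma$ be a $d\times N$ matrix of independent centered Gaussians of variance $1/d$, and put $u_i=(I-v_iv_i^\top)\Gamma v_i^*$. Then
$$\mathbb E\,u_i\cdot u_j=(v_i^*\cdot v_j^*)\,\frac{d-2+(v_i\cdot v_j)^2}{d},\qquad\mathbb E|u_i|^2=\frac{d-1}d .$$
The curve $v_i(t)=(v_i+tu_i)/|v_i+tu_i|$ has velocity $u_i$ and acceleration $-|u_i|^2v_i$ at $t=0$. Write $\gamma=\sigma_{ij}v_i\cdot v_j$ and $\gamma^*=\sigma_{ij}v_i^*\cdot v_j^*$. The expected second derivative of the edge term $(1-\sigma_{ij}v_i\cdot v_j)/2$ along these curves is
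$$-\gamma^*\frac{d-2+\gamma^2}d+\gamma\frac{d-1}d\ \ge\ \gamma-\gamma^*-\frac3d .$$
Summing over edges gives $\mathbb E\,Q''\ge2(\mathrm{SDP}-Q)-3/d\ge\varepsilon/10$.

Up to a constant, $f-g_0^2Q$ is a weighted sum of functions of one or two vectors. The total weight is $O(1)$, since $\sum w_{ij}=1$ and $T_0N=3$. These functions are the remainders (5) and terms multiplied by $p_0$. Their first two derivatives are $O(g_0^4+p_0g_1^2)=O(\delta/c)$. As $\mathbb E|u_i|^2\le1$, we obtain
$$\mathbb E\,f''\ge g_0^2\varepsilon/10-\delta=9\delta .$$
Since $\mathbb E\sum_i|u_i|^2\le N$, some realization of $(u_i)$, once normalized, gives the required $U$. ∎

## Appendix C: The Warm-up

At $T_0$ we have $\partial_pf_{T_0}\le1-2+3\delta<-\frac12$, so $\partial_\theta f_{T_0}\le-p_0/4$. By (3), $\theta$ stays at $-L$ throughout the warm-up. In this appendix, all gradients are taken in $V$.

**Lemma 6.** *Outside an event of probability at most $\varepsilon/2$, condition (3) implies that the warm-up ends with $f\ge A^*-16\delta$.*

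*Proof.* A kick lowers $f$ by at most $\Lambda r=\Delta/2$. By (4), the $k$ steps lower it by at most $k\eta\zeta^2\le\Delta/2$. So no round loses more than $\Delta$.

Consider a round starting at a point $\bar V$ with $f(\bar V)<A^*-15\delta$. Call a kick $y$ *bad* if, for some sequence of tangent gradient errors of norm at most $\zeta$, the round gains at most $\Delta$. We bound the probability of a bad kick.

*Bad trajectories stay close to $\bar V$.* Along such a trajectory, (4) gives $\sum_j|x_j|^2\le4\eta\Delta\le\Delta$. All iterates thus lie within $r+\sqrt{k\Delta}\le\rho$ of $\bar V$. The bound on the first step also gives $\eta|\nabla f(\bar V)|\le\sqrt\Delta+\zeta+r=O(\rho)$.

*The step is nearly linear there.* Let $\mathsf P$ be the tangent projector at $\bar V$, and put
$$\mathsf M=\mathsf P+\eta\,\mathsf P\,\nabla^2f(\bar V)\,\mathsf P .$$
Since $\eta\Lambda=1/4$, this matrix is positive semidefinite. By Lemma 5, its norm is $\nu\ge1+\eta\delta/N$, with a unit tangent eigenvector $U$.

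The exact step $\mathcal G(V)=\Pi(V+\eta\nabla f(V))$ has Jacobian
$$D\mathcal G(V)=D\Pi\big(V+\eta\nabla f(V)\big)\,\big(I+\eta\nabla^2f(V)\big).$$
On the Euclidean ball of radius $\rho$ about $\bar V$, the first factor is $\mathsf P+O(\rho)$ and the second is $I+\eta\nabla^2f(\bar V)+O(\rho)$. Differentiating the identity $v_i\cdot\nabla_{v_i}f=0$ shows that $\|\nabla^2f(\bar V)(I-\mathsf P)\|\le|\nabla f(\bar V)|$. Hence $D\mathcal G=\mathsf M+O(\rho)$ on this ball.

*The bad set is thin.* Suppose two bad kicks differ by $\omega'U$ with $\omega'\ge\omega$, and put $a=r\omega'$. The difference $D_j$ between their trajectories satisfies
$$D_0=aU+O(\rho a),\qquad D_{j+1}=\mathsf MD_j+O(\rho|D_j|+\zeta).$$
If $|D_i|\le2a\nu^i$ for all $i<j\le k$, then
$$|D_j-a\nu^jU|\le\nu^j\,O(k\rho a+k\zeta)=a\nu^j\,O(1/c)\le a\nu^j/2 .$$
By induction, this holds for all $j\le k$. Then (2) gives $|D_k|\ge a\nu^k/2\ge1>2\rho$, a contradiction.

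So the bad set meets every line parallel to $U$ in length at most $\omega$. In dimension $m$, the volume of the unit $(m-1)$-ball is at most $\sqrt m$ times that of the unit $m$-ball. A kick is therefore bad with probability at most $\omega\sqrt{Nd}$. Over all rounds, these probabilities sum to at most $\varepsilon/2$.

If no kick is bad, every round starting below $A^*-15\delta$ gains more than $\Delta$. Since $f\ge-1$ and $A^*\le1$, this level is reached within $N_{\rm rounds}$ rounds. Each later round ends at or above $A^*-15\delta-\Delta\ge A^*-16\delta$. ∎

## Appendix D: Annealing and the Proof of Theorem 1

Put $B^*=\mathrm{GW}_\varepsilon-\delta$ and $\tau_c=B^*-A^*\le1$. The following implication is the basis of the invariant.

**Lemma 7.** *If $J_{\tau_c}(V,p)\ge A^*-100\delta$, then $B(V)-A(V)\ge\tau_c$.*

*Proof.* If $A<A^*-100\delta$, the hypothesis gives $p(B-A-\tau_c)>0$. Otherwise, Lemma 4 gives $Q\ge\mathrm{SDP}-100\delta/g_0^2=\mathrm{SDP}-\varepsilon$. Then $B\ge R-\delta\ge B^*$, while $A\le A^*$. ∎

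*Proof of Theorem 1.* With probability at least $1-\varepsilon$, both (3) and the conclusion of Lemma 6 hold. Lowering the temperature at fixed parameters does not decrease $J_\tau$. Over the whole schedule, it lowers $TY$ by at most $2\delta$. By (4), the gradient steps lose at most $K\eta\zeta^2\le\delta$ in total. Thus $f_T\ge A^*-19\delta$ throughout the annealing, and
$$J_\tau\ge A^*-21\delta .\tag{6}$$

If $\tau_c\le\varepsilon/2$, then (6) at $\tau=0$ gives
$$\langle C\rangle_P\ge B^*-\tau_c-21\delta\ge\mathrm{GW}_\varepsilon-\varepsilon .$$

Assume now that $\tau_c>\varepsilon/2$. Call a step *late* if $\tau<\tau_c-4\delta$. Apply (6) at the last temperature before the late steps, which may be $T_0$. This gives $J_{\tau_c}\ge A^*-25\delta$ at that time. The potential
$$\Phi=J_{\tau_c}+TY$$
therefore starts at $A^*-27\delta$ or above.

We split each late step into its $V$ update followed by its $p$ update. We claim that $p$ never decreases during the late steps, and that after each update
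$$J_{\tau_c}\ge A^*-35\delta .\tag{7}$$
Suppose this has held so far. By Lemmas 4 and 7, at the start of the step,
$$\partial_pf_T=B-A-\tau+T\partial_pY\ \ge\ \tau_c-\tau-3\delta\ \ge\ \delta .\tag{8}$$
So $\partial_\theta f_T\ge\delta p_0/2>\zeta$, and the new value $p'$ is at least $p$. The potential $\Phi$ can then decrease in three ways.

- The $V$ update lowers it by at most $\eta\zeta^2$. This follows from (4), because $\Phi-f_T$ does not depend on $V$.
- The $p$ update lowers it by at most $3\delta(p'-p)$. Indeed, Lemma 7 applied after the $V$ update shows that $J_{\tau_c}$ is nondecreasing in $p$, and $T|\partial_pY|\le3\delta$.
- Cooling from $T$ to $T'$ lowers it by at most $2\delta(T-T')/T_0$.

Because $p$ and $T$ are monotone, these losses total at most $\delta$, $3\delta$ and $2\delta$. Hence $\Phi\ge A^*-33\delta$ after each update. This implies (7) and completes the induction.

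At least $\varepsilon K/10$ steps have $\tau\le\varepsilon/4$, and all of them are late. At such a step, (8) gives $\partial_pf_T\ge\varepsilon/5$. So $\theta$ either reaches $L$ or grows by at least $\eta(p_0\varepsilon/10-\zeta)\ge\eta p_0\varepsilon/20$. Since $K\ge K_0$, training ends with $\theta=L$, that is, $p=1-p_0$. By (7),
$$\langle C\rangle_P=J_{\tau_c}+p\,\tau_c\ \ge\ B^*-35\delta-p_0\ \ge\ \mathrm{GW}_\varepsilon-\varepsilon .$$

In both cases, $\mathrm{GW}_\varepsilon-\varepsilon\ge\alpha\,\mathrm{OPT}-2\varepsilon\ge(\alpha-4\varepsilon)\mathrm{OPT}$, since $\mathrm{OPT}\ge\frac12$. The bound on the number of operations follows from Appendix A. ∎

## Appendix E: Proof of Theorem 2

Here $H$ is minus the number of cut edges. This normalization is harmless because the schedule is arbitrary. Let $s_i$ be the hub spins and $m=\sum_is_i$. Give each connector the sign $y$ opposite to its spin. Let $h_i$ be the sum of the signs of the $D=q(n-1)\ge n$ connectors adjacent to hub $i$. Flipping hub $i$, or a connector between hubs $i$ and $j$, changes the energy by
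$$\Delta H=s_i(h_i-m)+1\qquad\text{or}\qquad\Delta H=y\,(s_i+s_j),$$
respectively.

If $|m|\le\mu n$, the number of opposite pairs of hubs is $(n^2-m^2)/4\ge\frac12(1-\mu^2)\binom n2$. By Sec. 4.2, each such pair costs $q-1$ cut edges, so the cut obeys the bound in the theorem. By spin-flip symmetry, it suffices to bound the probability that $m$ reaches $a=\mu n$. Set
$$\lambda=\frac1{4\sqrt D},\qquad\beta_*=\lambda^2a+\lambda,\qquad X=e^{\lambda a/2},$$
and take $n$ so large that $\lambda a\ge13$.

**Two elementary bounds.** Let $x$ be a sum of $\ell\le D$ signs. The changes in $e^{\lambda x}$ caused by the $\ell$ possible single flips sum to
$$e^{\lambda x}\big[\ell(\cosh2\lambda-1)-x\sinh2\lambda\big]\ \le\ e^{\lambda x}(1-x\sinh2\lambda).\tag{9}$$
Also, for all real $x$,
$$\Omega(x):=e^{\lambda x}(\lambda a-x\sinh2\lambda)\ \le\ 2\lambda aX .\tag{10}$$
Indeed, $2\lambda\le\sinh2\lambda\le3\lambda$. So $\Omega\le0$ for $x\ge a/2$, $\Omega\le\lambda aX$ for $0\le x\le a/2$, and $\Omega\le\lambda a+2$ for $x<0$.

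Below, the *drift* of a quantity is its expected change summed over all $N$ possible proposals. We assume $m<a$.

**High temperature, $\beta\le\beta_*$.** We use the potential
$$\Psi_1=e^{\lambda m}+\sum_ie^{\lambda h_i}.$$
Rejecting a flip that would increase a term only lowers the drift relative to (9). Rejecting a flip that would decrease $e^{\lambda x}$ adds at most $2\lambda e^{\lambda x}$.

A connector flip is rejected with probability at most $2\beta_*$. Since $4\beta_*\lambda D=(\lambda a+1)/4$, the drift of $e^{\lambda h_i}$ is at most
$$e^{\lambda h_i}\big(1+(\lambda a+1)/4-h_i\sinh2\lambda\big).$$
A flip of hub $i$ from $+$ to $-$ can be rejected only if $h_i\ge m$. The rejection then adds at most $2\lambda e^{\lambda m}\le e^{\lambda h_i}$ to the drift of $e^{\lambda m}$. Altogether, the drift of $\Psi_1$ is at most $\Omega(m)+\sum_i\Omega(h_i)$.

**Low temperature, $\beta>\beta_*$.** We use
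$$\Psi_2=e^{\lambda m}+\frac\lambda3\sum_{i:\,s_i=-1}e^{\lambda h_i}\ \le\ \Psi_1 .$$
There are three kinds of proposals.

- *A hub flips from $+$ to $-$.* This changes $\Psi_2$ by at most $-\lambda e^{\lambda m}+\frac\lambda3e^{\lambda h_i}$, which is negative if $h_i-m\le1/\lambda$. Otherwise, the expected change is at most
$$e^{\lambda h_i-\beta(h_i-m)}\le e^{\lambda m-(\beta_*-\lambda)/\lambda}=e^{\lambda(m-a)}\le1 .$$
- *A hub flips from $-$ to $+$.* This raises $\Psi_2$ by at most $4\lambda e^{\lambda m}$. Since $\beta\ge\lambda$, it is accepted with probability at most $e^{-\lambda(m-h_i)}$. The expected change is at most $4\lambda e^{\lambda h_i}$.
- *A connector flips.* If $s_i=-1$, every adjacent connector with $y=+1$ has $\Delta H\le0$, so its flip is accepted. The contribution of connector flips to the drift of $e^{\lambda h_i}$ is therefore bounded by (9).

A hub with $s_i=-1$ thus contributes at most
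$$\tfrac\lambda3e^{\lambda h_i}(13-h_i\sinh2\lambda)\le\tfrac\lambda3\,\Omega(h_i),$$
and a hub with $s_i=+1$ contributes at most $1$.

**Combining the two regimes.** By (10), the drift in either regime is at most $2(n+1)\lambda aX+n$. Since $N\ge nD/2$ and $\lambda a\le\sqrt n$, the expected increase in one step is at most $X$ for large $n$.

Use $\Psi_1$ until $\beta$ first exceeds $\beta_*$, and $\Psi_2$ afterwards. The schedule is monotone, so the switch occurs at most once, and it does not increase the potential. At the uniform start,
$$\mathbb E\,\Psi_1\le(n+1)e^{D\lambda^2/2}\le X$$
for large $n$. Stop the process when $m\ge a$. The expected potential after $t$ steps is at most $(t+1)X$, whereas the potential at the stopping time is at least $e^{\lambda a}=X^2$. By Markov's inequality, the process stops within $t$ steps with probability at most $(t+1)/X$. Finally, $\lambda a/2\ge\frac\mu8\sqrt{n/q}$. ∎

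## Appendix F: The Ground State of $G_{n,q}$

We prove the VCA statement of Corollary 3, with weights $w_e=1/|E|$. Take any unit vectors. For a connector edge $e$ whose endpoints carry $v$ and $v'$, put $x_e=(1+v\cdot v')/2$. This edge contributes $w_e(1-x_e)$ to $Q$. Let $\bar x=\sum_ew_ex_e$, where the sum runs over connector edges.

Fix hubs $i$ and $j$, and let $\kappa=|v_i+v_j|/2$. The two edges of each connector between them have $x_e+x_{e'}\ge1-\kappa$. The clique edge has value $1-\kappa^2\le2(1-\kappa)$. This is at most $2/q$ times the sum of $x_e$ over the $2q$ connector edges of the pair. Summing over pairs gives
$$Q\le\mathrm{OPT}-(1-2/q)\,\bar x\le\mathrm{OPT}-\bar x/3 .$$
Thus $\mathrm{SDP}=\mathrm{OPT}$, and $Q\ge\mathrm{SDP}-\varepsilon$ implies $\bar x\le3\varepsilon$.

Hyperplane rounding leaves $e$ uncut with probability $\frac2\pi\arcsin\sqrt{x_e}\le\sqrt{x_e}$. By the Cauchy–Schwarz inequality, $\mathrm{GW}_\varepsilon\ge\mathrm{OPT}-\sqrt{3\varepsilon}$.

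Apply Theorem 1 with $\varepsilon=|E|^{-4}$ and $K=K_0$. With probability at least $1-\varepsilon$, the trained RNN has $\langle C\rangle_P\ge\mathrm{OPT}-3/|E|^2$. Every suboptimal cut has $C\le\mathrm{OPT}-1/|E|$. By Markov's inequality, a sample is suboptimal with probability at most $3/|E|+\varepsilon\le4/|E|$. ∎
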